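\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\newcounter{stat}[section]
\renewcommand{\thestat}{\thesection.\arabic{stat}}
\newcommand{\stat}[1]{\par\bigskip\refstepcounter{stat}{\bf #1 \thestat:\ }}
\newcommand{\pf}{\par\medskip{\bf Proof: }}
\newcommand{\step}[1]{\par\medskip{\bf Step #1: }}
\newcommand{\epf}{\ \rule{5pt}{5pt}\par\bigskip}

\begin{document}

\begin{center}
{\Large\bf Holomorphic sections of degenerate\\[2mm]
twistor deformations: a homological criterion}
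\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
Let $\pi\colon M\to B$ be a proper Lagrangian fibration on a
holomorphically symplectic manifold. By a theorem of Bogomolov, D\'eev and
Verbitsky, a smooth section of $\pi$ becomes holomorphic after a degenerate
twistor deformation. We replace the section by a cohomology class: a
deformation with a holomorphic section exists if and only if some integer
class has degree one on the general fiber and is non-negative on all
components of the fibers. When $M$ is compact hyperk\"ahler, we prove, with no
further hypothesis, that some degenerate twistor deformation has a
holomorphic section over every line in $B=\CP^n$. To obtain a meromorphic
section over $B$, it suffices to have a continuous section over a general
plane with finitely many points removed. We also construct a hyperk\"ahler
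fourfold with a rational section, and with local holomorphic sections
everywhere, which has no smooth section.
\end{minipage}
}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Sections and cohomology classes of degree one}

Let $(M,\Omega)$ be a holomorphically symplectic manifold of complex
dimension $2n$. In this paper, a {\bf Lagrangian fibration} is a proper
surjective holomorphic map $\pi\colon M\to B$ to a connected complex
manifold, all fibers of which are connected and Lagrangian. Neither
compactness nor a K\"ahler metric is assumed. We write $F_b=\pi^{-1}(b)$, and
$M_Y=\pi^{-1}(Y)$ for $Y\subset B$.

For each closed form $\eta$ of type $(2,0)+(1,1)$ on $B$, the form
$\Omega_\eta=\Omega+\pi^*\eta$ is holomorphically symplectic for a unique
complex structure $I_\eta$. The map $\pi$ remains a Lagrangian fibration, with
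the same base and the same fibers (\cite{Ve,BDV}). The manifold $(M,I_\eta)$ is
called a {\bf degenerate twistor deformation} of $M$. The main theorem of
\cite{BDV} says that every smooth section of $\pi$ is holomorphic and
Lagrangian for some $\eta$.

Smooth sections are hard to construct, because they have to avoid the
critical points of $\pi$; see the discussion in \cite{BKV}. Our first result
removes the need to construct one.

\stat{Definition}
The {\bf degree} of a class $z\in H^{2n}(M_Y,\Z)$ is its value on a smooth
fiber. We call $z$ {\bf non-negative} if its value on every irreducible
component of every fiber is non-negative.

\stat{Theorem}\label{main}
For a Lagrangian fibration $\pi\colon M\to B$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a non-negative class $z\in H^{2n}(M,\Z)$ of degree one.
\item[(ii)] Some degenerate twistor deformation $(M,I_\eta)$ has a
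holomorphic Lagrangian section.
\end{enumerate}
Given $z$, one can choose $\eta$ in the cohomology class
$-\pi_*(z\cup[\Omega])$.

\pf Section \ref{criterion}. \epf

A continuous section defines a class of degree one. When all fibers are
irreducible, every class of degree one is non-negative, so a continuous
section suffices. For arbitrary fibers, the amount of regularity needed in
the theorem of \cite{BDV} can be determined exactly.

\stat{Theorem}\label{holder}
If a Lagrangian fibration has a section which is locally H\"older of exponent
$\alpha>1/2$, then one of its degenerate twistor deformations has a
holomorphic section. For $\alpha=1/2$ this is false.

\pf Corollary \ref{holder-cor} and Subsection \ref{continuous}. \epf

The closest earlier results are those of Abasheva--Rogov and Koll\'ar.
In \cite{AR}, a degenerate twistor deformation with a holomorphic section is
obtained for compact hyperk\"ahler $M$, provided that the fibers are reduced
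and irreducible and an obstruction group vanishes. Koll\'ar \cite{Ko} starts
from a class of degree one on an algebraic abelian fiber space, and constructs
a Tate--Shafarevich twist with a rational section. The section is regular when
the class singles out a reduced component of each fiber. Whether this twist is
a deformation of the original space is posed there as a question. Our way of
choosing local sections is taken from \cite{Ko}.

\subsection{Lagrangian fibrations over a projective space}

By a {\bf hyperk\"ahler manifold} we mean a compact, simply connected K\"ahler
manifold with $H^{2,0}$ spanned by a symplectic form. Let
$\pi\colon M\to\CP^n$ be a Lagrangian fibration on such a manifold, and
$\omega$ the Fubini--Study form, with integral 1 over a line. Denote by $M_t$,
$t\in\C$, the deformation given by $\Omega_t=\Omega+t\pi^*\omega$.

The main statement of Bogomolov, Kamenova and Verbitsky \cite{BKV} is that some
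$M_t$ has a meromorphic section if $M$ carries a class of degree one and the
fibers are reduced in codimension one. Their argument is discussed in
\cite{KoS}; we do not use it. We show that no hypothesis is needed over lines,
and that the whole obstruction is already seen over a plane.

\stat{Theorem}\label{lines}
Let $\pi\colon M\to\CP^n$, $n\geq2$, be a Lagrangian fibration on a
hyperk\"ahler manifold.
\begin{enumerate}
\item[(i)] There is $t\in\C$ such that $\pi\colon M_t\to\CP^n$ has a holomorphic
section over every line.
\item[(ii)] Let $\Pi\subset\CP^n$ be a general plane. The following are
equivalent:
\begin{enumerate}
\item[(a)] some $M_t$ has a meromorphic section over $\CP^n$;
\item[(b)] $\pi$ has a continuous section over $\Pi\setminus\Phi$, for some
finite set $\Phi$;
\item[(c)] $M_{\Pi\setminus\Phi}$ carries a class of degree one, for some finite
set $\Phi$.
\end{enumerate}
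\end{enumerate}

\pf Section \ref{projective}. \epf

Lines cannot be replaced by planes in (i). Indeed, Hellmann \cite{He} found a
fibration with a fiber all of whose multiplicities are even. For this fibration
(a) fails, hence so does (b).

It is natural to ask whether ``meromorphic'' can be replaced by
``holomorphic'' in (a), at least when there is no local obstruction.
Equivalently, one asks whether non-negativity in Theorem \ref{main} can then
be dropped. The answer is no.

\stat{Theorem}\label{example}
There is a Lagrangian fibration $\pi\colon M\to\CP^2$ on a projective
hyperk\"ahler fourfold which has a rational section, has a holomorphic section
near every point of $\CP^2$, and has no smooth section. In particular, none of
its degenerate twistor deformations has a holomorphic section.

\pf Subsection \ref{fourfold}. \epf

Two questions are not settled here. The counterexample in Theorem \ref{holder}
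is non-compact, and we do not know whether a continuous section on a compact
hyperk\"ahler manifold always yields a holomorphic section of some $M_t$. Nor
do we decide whether the conditions of Theorem \ref{lines} (ii) follow from the
absence of multiple fibers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translations and currents}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Translations along the fibers}

We recall the holomorphic version of a classical construction (\cite{Du}).
Let $\theta$ be a smooth $(1,0)$-form on an open set $U\subset B$. There is a
unique real vector field $v$ on $M_U$ with $\iota_v\Omega=\pi^*\theta$. It is
tangent to the smooth fibers, because they are Lagrangian. By continuity
$d\pi(v)=0$ everywhere, and $v$ is complete because $\pi$ is proper.

\stat{Definition}
The time one flow $\tau_\theta$ of $v$ is called the {\bf translation} by
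$\theta$.

\stat{Claim}\label{translation}
Translations define a holomorphic action of $T^*B$ on $M$ over $B$. On a smooth
fiber $F_b$ this action is transitive, and its stabilizer is a lattice
$\Gamma_b\cong H_1(F_b,\Z)$. Translations do not change when $\Omega$ is
replaced by $\Omega_\eta$, and
\begin{equation}\label{pullback}
\tau_\theta^*\Omega_\eta=\Omega_\eta+\pi^*d\theta .
\end{equation}

\pf Let $u_1,\dots,u_n$ be local coordinates on $B$. Their Hamiltonian vector
fields are killed by $d\pi$. Hence the $u_j$ Poisson commute, and the vector
fields commute. They also trivialize the tangent bundle of each smooth fiber.
This gives the first two assertions. Since $\iota_v\pi^*\eta=0$, we have
$\iota_v\Omega_\eta=\pi^*\theta$, and \eqref{pullback} follows from Cartan's
formula. \epf

Thus, if $\eta-\eta'=d\theta$ with $\theta$ of type $(1,0)$, then $\tau_\theta$
is an isomorphism $(M,I_\eta)\to(M,I_{\eta'})$ over $B$. Since
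$H^1(\CP^n,\cO)=0$, each degenerate twistor deformation of a fibration over
$\CP^n$ is isomorphic to $M_t$, where $[\eta]=t[\omega]$.

\stat{Remark}\label{local}
Let $F_1,\dots,F_r$ be the components of $F_b$, and $m_1,\dots,m_r$ their
multiplicities. The map $\pi$ is equidimensional, hence flat. Therefore a class
$z$ has degree $\sum m_jz(F_j)$, and $m_j=1$ if and only if $\pi$ is a
submersion at a general point of $F_j$. Also,
\[
\varinjlim_{U\ni b}H^{2n}(M_U,\Z)=H^{2n}(F_b,\Z)=\Z^r ,
\]
where the last isomorphism is given by the numbers $z(F_j)$. So two classes
with the same values on all $F_j$ coincide over a neighbourhood of $b$.

\subsection{An Abel theorem for sections}

By a {\bf chain} we mean a locally finite subanalytic chain with integer
coefficients. Such chains compute Borel--Moore homology
(\cite[\S9.2]{KaS}) and satisfy the Stokes formula. For a chain $W$ in $M_U$,
define a current $\langle W\rangle$ on $U$ by
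\[
\langle W\rangle(\beta)=\int_W\Omega\wedge\pi^*\beta ,
\]
where $\beta$ is a form with compact support. Currents are also used in
\cite{BKV}, to study an obstruction class near a line.

Since the fibers are Lagrangian,
\begin{equation}\label{vanishing}
\Omega\wedge\pi^*\beta=0\quad\text{for every form $\beta$ of type $(n,q)$.}
\end{equation}
Suppose that $\dim W=2n+1$. Then $\langle W\rangle$ is a current of degree 1,
and \eqref{vanishing} says that it has type $(1,0)$. The Stokes formula gives
$d\langle W\rangle=\langle\partial W\rangle$. Moreover, if $W=\partial Y$, then
$\langle W\rangle(\beta)=\int_Y\Omega\wedge\pi^*d\beta=0$, because $d\beta$ has
type $(n,n)$.

\stat{Proposition}\label{abel}
Let $\sigma,\sigma'$ be holomorphic Lagrangian sections over an open set $U$,
and $W$ a chain in $M_U$ with $\partial W=\sigma'(U)-\sigma(U)$. Then
$\phi=\langle W\rangle$ is a holomorphic 1-form, and
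$\sigma'=\tau_\phi\circ\sigma$.

\pf The current $\phi$ has type $(1,0)$. It is closed, because $\Omega$ vanishes
on both sections. Hence it is a holomorphic form. By continuity, it suffices to
prove the equality over the regular values of $\pi$, so we may assume that $U$
is a ball consisting of regular values.

The map $T^*U\to M_U$, $\xi\mapsto\tau_\xi\sigma$, is then a holomorphic
covering. So $\sigma'=\tau_\xi\sigma$ for a holomorphic 1-form $\xi$. Let $W_\xi$
be the chain
\[
[0,1]\times U\to M_U,\qquad (r,b)\mapsto\tau_{r\xi}\sigma(b).
\]
It has the same boundary as $W$. The pullback of $\Omega$ to $[0,1]\times U$ is
$dr\wedge\xi$ plus terms without $dr$, so $\langle W_\xi\rangle=\xi$.

The Borel--Moore homology of $M_U$ in degree $2n+1$ is $H_1(F_b,\Z)$. Its
elements are represented by the cycles $W_\gamma$, where $\gamma$ is a
holomorphic 1-form with values in the lattices $\Gamma_b$. Therefore
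$W-W_\xi-W_\gamma$ is a boundary for one such $\gamma$. This gives
$\phi=\xi+\gamma$, and $\tau_\phi\sigma=\tau_\xi\sigma=\sigma'$. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holomorphic sections obtained from cohomology classes}
\label{criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A continuous section $s$ is a proper map. We denote by $[s]\in H^{2n}(M,\Z)$
the class Poincar\'e dual to $s_*[B]$; it has degree one.

\stat{Remark}\label{regular}
If $s$ avoids the critical points of $\pi$, then $[s]$ is non-negative. Indeed,
$s$ meets exactly one component of each fiber, and this component has
multiplicity one. So $[s]$ is 0 on the other components, and 1 on this one.

\par\bigskip
{\bf Proof of Theorem \ref{main}:}
A smooth section avoids the critical points, so (ii) implies (i) by Remark
\ref{regular}. Conversely, let $z$ be as in (i), and let $Z$ be a $2n$-cycle
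Poincar\'e dual to $z$.

\step{1}
Fix $b\in B$. Since $\sum m_jz(F_j)=1$ and all terms are non-negative, $z$
equals 1 on one component of $F_b$ and 0 on the others, and that component has
multiplicity one. Through its general point passes a holomorphic section
$\sigma$, defined over a ball. By Remark \ref{local}, $[\sigma]=z$ over a smaller
ball. Write $\sigma^*\Omega=d\xi$ with $\xi$ holomorphic. By \eqref{pullback},
the section $\tau_{-\xi}\sigma$ is Lagrangian, and it has the same class.

We obtain a covering of $B$ by balls $U_i$, holomorphic Lagrangian sections
$\sigma_i$ over $U_i$, and chains $W_i$ in $M_{U_i}$ such that
\[
\partial W_i=Z-\sigma_i(U_i).
\]

\step{2}
Put $\phi_i=\langle W_i\rangle$. This is a $(1,0)$-current, and
$d\phi_i=\langle Z\rangle$. Proposition \ref{abel}, applied to $W_i-W_j$, shows
that $\phi_{ij}=\phi_i-\phi_j$ is a holomorphic 1-form on $U_i\cap U_j$, and that
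\[
\sigma_j=\tau_{\phi_{ij}}\sigma_i .
\]
The forms $\phi_{ij}$ satisfy the cocycle condition exactly, and not just modulo
the lattices $\Gamma_b$. This is what the global cycle $Z$ provides.

\step{3}
Using a partition of unity, find smooth $(1,0)$-forms $\theta_i$ on $U_i$ with
$\theta_i-\theta_j=\phi_{ij}$. The sections $\tau_{\theta_i}\sigma_i$ agree on the
intersections, and define a smooth section $s$. Put
$\eta=-s^*\Omega$, as in \cite{BDV}. On $U_i$ we have $\eta=-d\theta_i$, so
$\eta$ is closed and of type $(2,0)+(1,1)$. By \eqref{pullback},
$\tau_{\theta_i}^*\Omega_\eta=\Omega$. Thus $\tau_{\theta_i}$ is an isomorphism
$(M_{U_i},\Omega)\to(M_{U_i},\Omega_\eta)$ taking $\sigma_i$ to $s$, and $s$ is
holomorphic and Lagrangian for $\Omega_\eta$.

Finally, the currents $\phi_i-\theta_i$ glue to a current on $B$ with
differential $\langle Z\rangle+\eta$. Hence
$[\eta]=-\pi_*(z\cup[\Omega])$. \epf

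\stat{Corollary}\label{holder-cor}
If $\pi$ has a section $s$ which is locally H\"older of exponent $\alpha>1/2$,
then some $(M,I_\eta)$ has a holomorphic Lagrangian section.

\pf Suppose that $s(b)$ is a critical point. Then there is a local coordinate
$u$ on $B$ such that $u\circ\pi$ vanishes to second order at $s(b)$. This gives
$|u(b')|=|u(\pi(s(b')))|\leq C|b'-b|^{2\alpha}$ for all $b'$ near $b$, which is
impossible. Now apply Remark \ref{regular} and Theorem \ref{main}. \epf

In \cite{BDV} it is asked whether the deformations with a holomorphic section
are finite in number. For the parameter $t$, Theorem \ref{main} gives a short
answer, which can also be deduced from the description of the
Shafarevich--Tate group in \cite{AR}.

\stat{Corollary}
Let $M$ be hyperk\"ahler and $B=\CP^n$. The set of $t\in\C$ for which $M_t$ has a
holomorphic section is either empty or infinite.

\pf Let $K\subset H^{2n}(M,\Z)$ be the group of classes which vanish on all
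components of the fibers. If $z$ is non-negative of degree one, so is every
class $z'\in z+K$. By Theorem \ref{main}, $M_t$ has a holomorphic section for
$t=-\int_Mz'\wedge\Omega\wedge\pi^*\omega^{n-1}$. The class
$[\Omega\wedge\pi^*\omega^{n-1}]$ is non-zero. Indeed, for a K\"ahler form
$\kappa$ and a general line $\ell$, its product with
$\bar\Omega\wedge\kappa^{n-1}$ is
$\int_{M_\ell}\Omega\wedge\bar\Omega\wedge\kappa^{n-1}>0$. This class has type
$(n+1,n-1)$, so it is not a linear combination of classes of components of
fibers. Hence it does not annihilate $K$. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sections over lines and planes}\label{projective}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $M$ is hyperk\"ahler and $B=\CP^n$, $n\geq2$. The idea of
starting from a section over a line comes from \cite{BKV}. For the associated
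family of abelian varieties, the monodromy of sections over lines is studied in
\cite{KoS,FWZ}. A fiber is {\bf multiple} if its multiplicities have a common
divisor greater than 1. We use two known results.

\stat{Theorem}\label{known}
(a) Outside a subvariety of codimension two in $B$, the fibers of $\pi$ are not
multiple. The class $\pi^*[\omega]\in H^2(M,\Z)$ is primitive.\\
(b) All the manifolds $M_t$ are K\"ahler, and some of them are projective.

\pf For (a), see \cite[Theorem 1.1]{KOS} and \cite{KV}. The first assertion of
(b) is \cite[Theorem 1.1]{SV}. The second follows from the projectivity
criterion of \cite{Hu}: an integer class of positive square, not orthogonal to
$\pi^*[\omega]$, has type $(1,1)$ for a suitable $t$. \epf

Fix a hypersurface $\Delta\subset B$ containing the critical values of $\pi$.

\stat{Definition}
A line $\ell\subset B$ is {\bf good} if it meets $\Delta$ transversally at smooth
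points, and $\pi$ is transversal to $\ell$. We put $\ell^\circ=\ell\setminus\Delta$.

\par\bigskip
Good lines form a dense Zariski open subset of the Grassmannian. Over this
subset, the manifolds $M_\ell$ and $M_{\ell^\circ}$ form locally trivial smooth
fibrations.

\subsection{A class of degree one over a line}

\stat{Proposition}\label{degree-one}
For every good line $\ell$, the manifold $M_\ell$ carries a class of degree one.

\pf It suffices to treat a general line. Let $H$ be a general hyperplane, and
$F$ the fiber over $\ell\cap H$. In the exact sequence
\[
H_2(M_\ell,\Z)\to H_0(F,\Z)\to H_1(M_{\ell\setminus H},\Z)
\]
the first map is the intersection with $F$. By Poincar\'e duality, we have to
show that it is surjective. So it is enough to prove that
$H^1(M_{\ell\setminus H},\Z/p)=0$ for each prime $p$. Put $\cR=R^1\pi_*(\Z/p)$.
Since $\ell\setminus H$ is contractible, this amounts to
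$H^0(\ell\setminus H,\cR)=0$.

\step{1}
Let $U$ be obtained from $B\setminus H$ by removing a subvariety of $\Delta$ of
codimension at least two in $B$. We choose it so that $\Delta'=\Delta\cap U$ is
smooth, $\cR$ is locally constant on $\Delta'$, and no fiber over $U$ is
multiple. One choice works for all $p$, since $R\pi_*\Z$ is constructible. We
may assume that $\ell\setminus H\subset U$.

In the exact sequence
\[
H_2(M,\Z)\to H_0(M_H,\Z)\to H_1(M\setminus M_H,\Z)\to H_1(M,\Z)=0
\]
the first map is surjective, because $\pi^*[\omega]$ is primitive. Hence
$H_1(M\setminus M_H,\Z)=0$. Removing a subvariety of codimension two from a
manifold does not change its cohomology in degrees $\leq2$. Therefore
$H^1(M_U,\Z/p)=0$ and $H^2(U,\Z/p)=0$. The Leray spectral sequence gives
$H^0(U,\cR)=0$.

\step{2}
Let $j\colon U\setminus\Delta\to U$ be the inclusion. We claim that
$\cR\to j_*j^*\cR$ is injective. On $\Delta'$ this is a morphism of local systems,
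and $\ell$ meets each component of $\Delta'$. So it suffices to consider a point
$b\in\ell\cap\Delta$. Let $D\subset\ell$ be a small disc around $b$.

A non-zero element of the kernel defines a $\Z/p$-covering of $M_D$ which is
connected over $F_b$ and splits over the smooth fibers. Its Stein factorization
is a covering of $D$ of degree $p$, totally ramified at $b$. The coordinate of
$D$ thus becomes a $p$-th power on an unramified covering of $M_D$. Then all
multiplicities of $F_b$ are divisible by $p$, a contradiction.

\step{3}
By Zariski's theorem, the fundamental group of $\ell^\circ\setminus H$ surjects
onto that of $U\setminus\Delta$. Hence a section of $\cR$ over $\ell\setminus H$
extends to a section of $j_*j^*\cR$ over $U$. The quotient $j_*j^*\cR/\cR$ is a
local system on $\Delta'$. The image of our section in it vanishes on
$\ell\cap\Delta$, hence everywhere. So the section lies in $H^0(U,\cR)=0$. \epf

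\subsection{From a class to a rational curve}

\stat{Remark}\label{torsor}
Let $Y\subset\ell^\circ$ be a connected open subset. It is homotopy equivalent to
a graph. So the torus bundle $M_Y\to Y$ has sections, and their homotopy classes
form a torsor over $H^1(Y,\Gamma)$. By the Leray spectral sequence, the classes of
degree one in $H^{2n}(M_Y,\Z)$ form a torsor over
$H^1(Y,R^{2n-1}\pi_*\Z)=H^1(Y,\Gamma)$. The map $s\mapsto[s]$ is equivariant,
hence bijective.

\stat{Lemma}\label{smooth}
Let $\ell$ be a good line, and $z\in H^{2n}(M_\ell,\Z)$ a class of degree one. Then
there is a smooth section $s\colon\ell\to M_\ell$ with $[s]=z$ over $\ell^\circ$.

\pf The statement is the same for all $M_t$, so we may assume that $M$ is
projective. By Remark \ref{torsor}, $z$ defines a homotopy class of sections over
$\ell^\circ$. Let $D$ be a small disc around $b\in\ell\cap\Delta$, and
$D^*=D\setminus b$. It suffices to find a holomorphic section $\sigma$ over $D$
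with $[\sigma]=z$ over $D^*$.

We follow \cite{Ko}. Let $D_j\subset M_D$ be a holomorphic disc transversal to the
component $F_j$ of $F_b$ at a general point. After shrinking $D$, it is finite of
degree $m_j$ over $D$, and $z=\sum z(F_j)[D_j]$ as in Remark \ref{local}. On each
smooth fiber this cycle cuts out a 0-cycle of degree one. The sum of such a
0-cycle in a torus does not depend on the choice of origin. This defines a
holomorphic section $\sigma$ over $D^*$.

After a finite base change, the $D_j$ split into holomorphic sections, and
$\sigma$ is obtained from them by iterating the operation
$(x,y,w)\mapsto x+y-w$. This operation is algebraic over $\ell^\circ$. Hence
$\sigma$ is meromorphic at $b$, and extends holomorphically to $D$.

To compare the classes, restrict to a circle $S^1\subset D^*$ around $b$ and choose
a zero section over it. Then
$H^{2n}(M_{D^*},\Z)=H_1(M_{S^1},\Z)=\Z\oplus\Gamma/(T-1)\Gamma$, where $T$ is the
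monodromy. A multisection and its fiberwise sum have the same second component.
Therefore $[\sigma]=z$ over $D^*$. \epf

The rest of the argument rests on the splitting
$T^*B|_\ell=\cO(-2)\oplus\cO(-1)^{n-1}$. It gives
\begin{equation}\label{cohomology}
H^0(\ell,T^*B|_\ell)=0,\qquad H^1(\ell,T^*B|_\ell)=H^1(\ell,T^*\ell)=\C .
\end{equation}

\stat{Proposition}\label{curve}
Let $\ell$ and $z$ be as in Lemma \ref{smooth}, and put
$t=-\int_{M_\ell}z\cup[\Omega]$. There is a unique holomorphic section
$s\colon\ell\to M_t$ with $[s]=z$ over $\ell^\circ$.

\pf Note first that $\Omega$ vanishes on every subanalytic chain contained in a
fiber. Indeed, the tangent spaces to the Whitney strata of a fiber lie in limits
of Lagrangian subspaces.

\step{1} {\bf Existence.}
Take $s$ from Lemma \ref{smooth}. The class $[s]-z$ is dual to a 2-cycle
contained in the fibers over $\ell\cap\Delta$. Hence $\int_\ell s^*\Omega=-t$, that
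is, $\int_\ell s^*\Omega_t=0$. Since $\pi$ is transversal to $\ell$, it is a
submersion along $s(\ell)$. So $s$ extends to a smooth section over a
neighbourhood of $\ell$.

A 2-form $\alpha$ near $\ell$ defines a $(0,1)$-form $e(\alpha)$ on $\ell$ with values
in $T^*B|_\ell$, by the rule $\bar w\mapsto\iota_{\bar w}\alpha^{1,1}$. For a
$(1,0)$-form $\theta$ we have $e(d\theta)=\bar\partial\theta$, where $\theta$ is
regarded as a section of $T^*B|_\ell$. By \eqref{cohomology}, the equation
\begin{equation}\label{dbar}
\bar\partial\theta=-e(s^*\Omega_t)
\end{equation}
has a unique solution on $\ell$. Extend it to a neighbourhood, and replace $s$ by
$\tau_\theta s$. This does not change $[s]$, and by \eqref{pullback} we now have
$e(s^*\Omega_t)=0$.

Let $\bar w\in T_b^{0,1}\ell$, and let $v$ be the $(1,0)$-part of $ds(\bar w)$ in
$M_t$. Since $\pi\circ s$ is holomorphic, $v$ is vertical. So $v$ is
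$\Omega_t$-orthogonal to the vertical vectors. It is also orthogonal to
$ds(T_b^{1,0}B)$, because $e(s^*\Omega_t)=0$. Hence $v=0$, and $s$ is holomorphic
on $\ell$.

\step{2} {\bf Uniqueness.}
Replacing $M$ by $M_t$, we may assume that $t=0$. Two sections $s,s'$ as in the
statement are homotopic over $\ell^\circ$, by Remark \ref{torsor}. Lifting the
homotopy to the covering $T^*B|_{\ell^\circ}\to M_{\ell^\circ}$, we get
$s'=\tau_\xi s$, where $\xi$ is a holomorphic section of $T^*B|_{\ell^\circ}$. By
\eqref{cohomology}, it suffices to show that $\xi$ extends holomorphically to
each $b\in\ell\cap\Delta$.

Choose coordinates $u=u_1,u_2,\dots,u_n$ centered at $b$, with
$\ell=\{u_2=\dots=u_n=0\}$, and write $\xi=\sum\xi_k\,du_k$. Let $v_j$ be the
holomorphic vector field with $\iota_{v_j}\Omega=du_j$, and $D\subset\ell$ a small
disc around $b$. On $M_{D^*}$ there is a unique holomorphic 2-form $\beta_k$ with
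\[
\iota_{v_j}\beta_k=\delta_{jk}\,du,\qquad j=1,\dots,n .
\]
It is the product of $du$ and a fiberwise holomorphic 1-form. Holomorphic
1-forms on a torus are closed, so all the forms $u^m\beta_k$ are closed.

We have $\beta_1=\Omega|_{M_{D^*}}$. Let $k\geq2$. By transversality, near any
point of $F_b$ there is a holomorphic vector field $w$ on $M$ with
$du_j(w)=\delta_{jk}$ for all $j\geq2$. Contracting with the $v_j$, one checks
that
\[
\beta_k=\big(du\wedge\iota_w\Omega-du(w)\,\Omega\big)\big|_{M_{D^*}} .
\]
Thus each $\beta_k$ extends holomorphically to $M_D$, and vanishes on the chains
contained in $F_b$. Since $M_D$ retracts onto $F_b$, the forms $u^m\beta_k$ with
$m\geq0$ are exact on $M_D$.

Take a smaller closed disc $D'$ around $b$. Consider the 2-cycle formed by
$s(D')$, $s'(D')$ and the cylinder $\tau_{r\xi}s(\partial D')$, $0\leq r\leq1$.
Holomorphic 2-forms vanish on the two discs. Integrating $u^m\beta_k$ over this
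cycle, we get
\[
\oint_{\partial D'}u^m\xi_k\,du=0\qquad\text{for all }m\geq0 .
\]
So the Laurent series of $\xi_k$ has no polar part. \epf

\subsection{Moving the line}

\stat{Lemma}\label{family}
Let $\ell_\lambda$ be a holomorphic family of good lines over a connected manifold,
and $z_\lambda\in H^{2n}(M_{\ell_\lambda},\Z)$ a locally constant family of classes
of degree one. Then the number $t$ of Proposition \ref{curve} is constant, and
the sections $s_\lambda\colon\ell_\lambda\to M_t$ depend holomorphically on
$\lambda$.

\pf The first assertion is clear from the formula for $t$. Extend
$s_{\lambda_0}$ to a smooth section over a neighbourhood of $\ell_{\lambda_0}$. On
the nearby lines it still has class $z_\lambda$ over $\ell_\lambda^\circ$. The
solution of \eqref{dbar} depends smoothly on the line. By uniqueness,
$s_\lambda$ depends smoothly on $\lambda$.

Parametrize the lines holomorphically. The derivative
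$\bar\partial_\lambda s_\lambda$, taken in any direction, is a holomorphic section
of $s_\lambda^*TM_t$. It is vertical, because $\pi\circ s_\lambda$ is holomorphic in
$\lambda$. The vertical tangent bundle along $s_\lambda$ is
$T^*B|_{\ell_\lambda}$, so the derivative vanishes by \eqref{cohomology}. \epf

We use below that effective cycles of bounded volume in a compact K\"ahler
manifold form a compact analytic space (\cite{Fu}). This applies to $M_t$ by
Theorem \ref{known} (b).

\par\bigskip
{\bf Proof of Theorem \ref{lines} (i):}
Take a class of degree one over a good line (Proposition \ref{degree-one}), and
transport it along paths to all good lines. By Lemma \ref{family}, we obtain
holomorphic sections over all good lines, in the same $M_t$ and in the same
homology class. An arbitrary line $\ell$ is a limit of good lines. A subsequence
of the corresponding curves converges to an effective cycle whose direct image
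is $\ell$. One component of this cycle maps birationally onto $\ell$, and gives a
section. \epf

{\bf Proof of Theorem \ref{lines} (ii):}
The implication (b) $\Rightarrow$ (c) is clear. A meromorphic section is
holomorphic outside a subset of codimension two, which meets a general plane in
a finite set. So (a) implies (b). Assume (c), and let $z$ be the given class.

\step{1}
Fix a hypersurface in the Grassmannian containing all lines which are not good.
Since $\Pi$ is general, the pencil of lines in $\Pi$ through a general point
$b\in\Pi\setminus\Phi$ is transversal to this hypersurface. Let
$P\cong\CP^{n-1}$ be the space of all lines through $b$, and $P^\circ\subset P$
the complement of the hypersurface.

Let $\Lambda\subset P^\circ$ be the set of lines contained in $\Pi\setminus\Phi$. It
is the complement of a finite subset of the pencil. By Zariski's theorem,
$\pi_1(\Lambda)\to\pi_1(P^\circ)$ is surjective. The restriction of $z$ to $M_\ell$,
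$\ell\in\Lambda$, is invariant under $\pi_1(\Lambda)$. So it extends to a locally
constant family of classes over $P^\circ$. Lemma \ref{family} gives a number $t$
and a holomorphic family of sections $s_\ell\colon\ell\to M_t$, $\ell\in P^\circ$.
Distinct lines of $P$ meet only at $b$. Hence the $s_\ell$ define a holomorphic
section $s$ over the Zariski open set
$V=\bigcup_{\ell\in P^\circ}(\ell\setminus b)$.

\step{2}
Consider the space of effective 1-cycles in $M_t$ whose direct image is a line of
$P$. Let $Y$ be an irreducible component of this space which contains all the
curves $s_\ell(\ell)$. It is compact. Let $q\colon Y\to P$ be the projection.

The cycles close to $s_\ell(\ell)$ in $q^{-1}(\ell)$ are sections homotopic to
$s_\ell$. By Proposition \ref{curve}, $s_\ell(\ell)$ is therefore isolated in
$q^{-1}(\ell)$, and $\dim Y=n-1$. The curves $s_\ell(\ell)$ form a closed analytic
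subset of dimension $n-1$ in the irreducible space $q^{-1}(P^\circ)$, so they fill
it. In particular they are dense in $Y$, and every cycle $y\in Y$ lies over the
line $q(y)$. The union of all cycles of $Y$ is thus a compact analytic subset of
$M_t$ which coincides with $s(V)$ over $V$. So $s$ is meromorphic. \epf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fibrations associated with a K3 surface of degree two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stable line bundles and smooth sections}

For standard facts on K3 surfaces we refer to \cite{HuK3}. Let $S$ be a K3
surface, and $L$ a base point free divisor with $L^2=2$, so that $|L|=\CP^2$. Let
$A$ be an ample $\Q$-divisor such that $\chi=A\cdot L$ is an integer. We call $A$
{\bf generic} if $A\cdot C'\notin\Z$ for each of the finitely many classes $C'$ such
that $C'$ and $L-C'$ are effective and non-zero.

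Consider the pure sheaves $\cF$ of dimension one on $S$ with $c_1(\cF)=L$ and
$\chi(\cF)=\chi$. Such a sheaf is {\bf stable} if $\chi(\cG)>A\cdot c_1(\cG)$ for all
its proper non-zero pure quotients $\cG$ of dimension one. For generic $A$, the
moduli space $M(A)$ of stable sheaves is a projective hyperk\"ahler fourfold. This
is due to Mukai, O'Grady, Huybrechts and Yoshioka; see
\cite[Theorems 2.15 and 3.6]{BM}. Taking the Fitting support gives a Lagrangian
fibration $\pi\colon M(A)\to|L|$.

For a line bundle $\cF$ on $C\in|L|$ and an effective divisor $C'\leq C$, put
\[
\psi_\cF(C')=(A+\tfrac12L)\cdot C'-\deg(\cF|_{C'}).
\]
This function is additive in $C'$, and $\chi(\cF)=\chi$ means that
$\psi_\cF(C)=0$. The pure quotients of $\cF$ are the sheaves $\cF|_{C'}$, and
$\chi(\cF|_{C'})=\deg(\cF|_{C'})-\frac12C'^2$. So stability takes the familiar
form (compare \cite{MRV})
\begin{equation}\label{stability}
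|\psi_\cF(C')|<\tfrac12\,C'\cdot C''\quad\text{whenever }C=C'+C''
\text{ with }C',C''>0 .
\end{equation}

Let $\cC\subset S\times|L|$ be the universal curve. It is a $\CP^1$-bundle over $S$.

\stat{Claim}\label{submersion}
The map $\pi$ is a submersion at $\cF$ if and only if $\cF$ is a line bundle on the
curve $C=\pi(\cF)$.

\pf A line bundle on $C$ extends to a neighbourhood of $C$ in $\cC$, since
$H^2(C,\cO_C)=0$. Stability is an open condition, so we get a local holomorphic
section through $\cF$.

Conversely, near $p\in C$ the sheaf $\cF$ is the cokernel of an $r\times r$ matrix
whose entries vanish at $p$. Its determinant is an equation of $C$. If $\cF$ is not
a line bundle at $p$, then $r\geq2$, and every first order variation of the
determinant vanishes at $p$. Then the image of $d\pi$ is tangent to the pencil of
curves passing through $p$. \epf

\stat{Lemma}\label{degrees}
Let $B$ be either $|L|$, or the complement in $|L|$ of a smoothly embedded circle
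$\gamma$ consisting of integral curves. Let $s$ be a family of line bundles
on the curves $C\in B$ which is given, locally on $B$, by smooth sections of
fibrations $M(A)$. Then there is $D\in H^2(S,\Z)$ such that
\[
\deg(s(C)|_{C'})=D\cdot C'\qquad\text{for all }C\in B,\ C'\leq C .
\]

\pf Pulling back local universal sheaves, we obtain topological line bundles on
$\cC$, defined locally over $B$. Since stable sheaves are simple, the obstruction
to gluing them lies in $H^3(B,\Z)$, and this group is zero in both cases. So the
degrees are computed by a class in $H^2(\cC_B,\Z)$.

It remains to see that this group is generated by pullbacks from $S$ and from $B$.
For $B=|L|$ this is the projective bundle formula. In the second case,
$H^2(\cC_B,\Z)/H^2(\cC,\Z)$ embeds in
$H^3(\cC,\cC_B;\Z)=H_3(\cC_\gamma,\Z)=\Z$. The generator is the pullback of the
class of $\gamma$ in $H^3(|L|,B;\Z)$, and the latter comes from $H^2(B,\Z)$. \epf

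\subsection{A hyperk\"ahler fourfold with no smooth section}\label{fourfold}

In this subsection we prove Theorem \ref{example}. We choose $S$ and $A$ so that
\eqref{stability} can be satisfied on each curve separately, but not on all curves
by a single class $D$.

\step{1} {\bf The surface.}
Consider the space of vectors $aL+y$, where $a\in\Q$, $y\in\Q^{18}$ and
$\sum y_i=0$, with the form $(aL+y)^2=2a^2-\sum y_i^2$. The integer vectors $y$
form the root lattice $R$ of type $A_{17}$. Let $w$ be the vector with three entries
$5/6$ and fifteen entries $-1/6$. The vector $\frac12L+w$ has square $-2$, pairs
integrally with $\Z L\oplus R$, and has order 6 modulo this lattice of discriminant
36. Hence
\[
N=\Z L+R+\Z(\tfrac12L+w)
\]
is an even unimodular lattice of signature $(1,17)$. Let $S$ be a K3 surface with
N\'eron--Severi lattice $N$. Applying reflections and a change of sign, we may
assume that $L$ is nef.

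An element of $N$ has the form $\frac k2L+y$, where $k\in\Z$ is its degree with
respect to $L$. All the $y_i$ are congruent modulo $\Z$ to a single number $c$. We
have $c\in\{0,\pm\frac13\}$ for $k$ even, and $c\in\{\frac12,\pm\frac16\}$ for $k$
odd. The minimum of $\sum y_i^2$ for $c=\pm\frac16,\pm\frac13,\frac12$ is,
respectively, $\frac52,4,\frac92$. This has the following consequences.
\begin{itemize}
\item Classes of degree 1 have square $\leq-2$. So $L$ is base point free, by
Saint-Donat's theorem.
\item Irreducible curves of degree 0 have classes in $R$, and those of degree 1
have $c=\pm\frac16$. So a member of $|L|$ cannot contain a curve $x$ of degree 1
twice, since $L-2x\notin R$. Thus it has one or two components of positive degree,
each of multiplicity one.
\item In any decomposition $C=C'+C''$ one of the summands, say $C'$, has degree 0 or
1. Hence $C'\cdot C''=L\cdot C'-C'^2\geq2$.
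\end{itemize}

\step{2} {\bf The polarization.}
Let $h$ be a vector with nine entries $\frac12$ and nine entries $-\frac12$. Choose a
small $\epsilon\in\Q^{18}$ with $\epsilon_1,\dots,\epsilon_{17}>0$ and
$\sum\epsilon_i=0$, and a sufficiently ample class $D_0\in N$. Put
\[
A=D_0+h+\epsilon-\tfrac12L .
\]
Then $A$ is ample, and $\chi=D_0\cdot L-1$ is an integer. Since $L$ is primitive, we
can choose $\epsilon$ so that $A$ is generic. Let $M=M(A)$. The map
$C\mapsto\cO_C(D_0)$ is a rational section of $\pi$.

\step{3} {\bf Local sections.}
Let $C\in|L|$, and let $G$ be one of its components of positive degree. The degrees
of a line bundle on the components of $C$ can be prescribed arbitrarily, because
$H^2(C,\cO_C)=0$. On each component other than $G$, choose the degree of $\cF$ so
that $|\psi_\cF|$ is minimal. Since $G$ has multiplicity one, the degree on $G$ can
then be chosen so that $\psi_\cF(C)=0$.

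For a component $E$ of degree 0 we have $h\cdot E\in\Z$, hence
$\psi_\cF(E)=\epsilon\cdot E$. There is at most one further component, and
$|\psi_\cF|\leq\frac12$ on it. The number of components of $C$, counted with
multiplicities, is bounded independently of $C$. So, for small $\epsilon$, we have
$|\psi_\cF(C')|<1$ for every $C'$ which does not contain $G$. The same then holds
for $C''$. Therefore $\cF$ satisfies \eqref{stability}. By Claim \ref{submersion},
$\pi$ has a holomorphic section near $C$.

\step{4} {\bf There is no smooth section.}
Suppose that there is one. By Claim \ref{submersion}, it consists of line bundles,
and Lemma \ref{degrees} gives a class $D$. Since $N$ is unimodular, we may replace
$D$ by its orthogonal projection and assume that $D\in N$. Put
$y=h+\epsilon+D_0-D$. Then $y\cdot L=0$, and by \eqref{stability}
\[
|y\cdot C'|<\tfrac12\,C'\cdot(L-C')
\]
whenever $C'$ and $L-C'$ are effective and non-zero. By the Riemann--Roch formula,
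this applies to every root of $R$, up to sign, and to $\frac12L+w'$ for every
permutation $w'$ of $w$. For all distinct $i,j,k$ we obtain
\begin{equation}\label{inequalities}
|y_i-y_j|<1,\qquad|y_i+y_j+y_k|<\tfrac32 .
\end{equation}

The entries of $y-\epsilon$ have sum zero, and are all congruent to one of the
numbers $\frac12,\pm\frac16$. By the first inequality, they differ from each other by
at most 1. Hence $y-\epsilon$ is a permutation of $w$, $-w$ or $h$. In the first two
cases, some sum $y_i+y_j+y_k$ is close to $\pm\frac52$. In the last case, at least
eight entries of $y$ are greater than $\frac12$, because only one $\epsilon_i$ is
negative. Each case contradicts the second inequality in \eqref{inequalities}. This
proves Theorem \ref{example}. \epf

\stat{Remark}
The curves of degree 0 on $S$ are contracted to a singular point of type $A_{17}$,
whose fundamental cycle is reduced. So only finitely many members of $|L|$ are
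non-reduced. By \cite{MRV}, the same is true of the fibers of $\pi$. Thus a fibration
with a primitive fiber class and with reduced fibers in codimension one need not
have a smooth section. The opposite assertion is attributed to \cite{BKV} in the
introduction of \cite{Bai}, where a gap in its proof is reported.

\subsection{A continuous section is not enough}\label{continuous}

It remains to construct the counterexample in Theorem \ref{holder}.

\step{1} {\bf The fibration.}
Let $S$ be the double plane $w^2=g^2-l_1\cdots l_6$, where $g$ is a general cubic form
and the $l_i$ are general linear forms. It is a smooth K3 surface, and the pullback
$L$ of a line is ample. The members of $|L|$ which are not integral are unions of
two $(-2)$-curves of degree 1, and there are finitely many of them. Among them are
the curves $C_i=x_i+x_i'$ over the lines $l_i=0$, where $w=g$ on $x_i$. Each $C_i$ has
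three nodes. The divisor of $w-g$ gives the relation $x_1+\dots+x_6=3L$.

For a large integer $k$, the classes
\[
A=(k-\tfrac12)L,\qquad A'=A+2(x_1'-x_1)
\]
are ample and generic. They satisfy $A\cdot L=A'\cdot L$ and $(A'-A)\cdot x_1=10$. Over
the set of integral curves, $M(A)$ and $M(A')$ parametrize the same sheaves and carry
the same Mukai symplectic form. Let $U\subset|L|$ be a small ball around $C_1$. Gluing
$M(A')$ over $U$ to $M(A)$ over $|L|\setminus C_1$, we get a Lagrangian fibration
$M'\to|L|$.

Near one of the nodes of $C_1$, the family $\cC$ is given by $XY=u$, with
$x_1=\{Y=0\}$. Here $u$ is a function on $U$, and $du\neq0$ because $\cC$ is smooth. Let
$\delta\subset\{u=0\}$ be a small open disc around $C_1$, and
$B=|L|\setminus\partial\delta$. Our example is $M'_B\to B$.

\step{2} {\bf There is no smooth section.}
Otherwise, Lemma \ref{degrees} gives a class $D$. Put $y=kL-D$. Then $y\cdot L=0$, and
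\eqref{stability} gives
\[
|y\cdot x_1+10|<\tfrac32,\qquad|y\cdot x_i|<\tfrac32\quad(i=2,\dots,6).
\]
Since $\sum y\cdot x_i=3y\cdot L=0$, adding these inequalities gives $10<9$.

\step{3} {\bf A family of sheaves.}
Let $C\in U$, and let $\mu,\nu\in\C$ satisfy $\mu\nu=u(C)$. On the neck $XY=u$ of $C$,
take the module with generators $e,e'$ and relations
\[
\mu e=Xe',\qquad Ye=\nu e' .
\]
It is freely generated by $e$ where $X\neq0$, and by $e'$ where $Y\neq0$. Use $e$ and
$e'$ to glue it, at the two ends of the neck, to the trivial bundle on the rest of
$C$. This gives a flat holomorphic family of sheaves $\cG_{\mu,\nu}$.

The sheaves $\cG_{1,u}$ and $\cG_{u,1}$ are line bundles on $\cC_U$, of degrees $(1,0)$
and $(0,1)$ on $(x_1,x_1')$. For $u\neq0$ we have $e'=\nu^{-1}Ye$. Hence
$\cG_{\mu,\nu}=\cG_{u,1}\otimes N_\nu$, where $N_\nu$ is the trivial bundle reglued at
one end of the neck by the constant $\nu^{-1}$. Put
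\[
\cF_{\mu,\nu}=\cO_C(kL)\otimes\cG_{1,u}^{\,9}\otimes\cG_{u,1}^{-10}\otimes\cG_{\mu,\nu}.
\]
For $u\neq0$, this is the line bundle $\cO_C(kL)\otimes N_{u^9\nu}$.

On $C_1$, the sheaf $\cF_{0,0}$ has two proper pure quotients, supported on $x_1$ and
$x_1'$. Their Euler characteristics are $k+10$ and $k-9$, whereas
$A'\cdot x_1=k+\frac{19}2$ and $A'\cdot x_1'=k-\frac{21}2$. So this sheaf is stable for
$A'$. The other curves of $U$ are integral, and all $\cF_{\mu,\nu}$ on them are stable.

\step{4} {\bf The section.}
Take $\nu=|u|^{19/2}u^{-9}$ and $\mu=u/\nu$, extended by zero to $u=0$. Both functions
have absolute value $|u|^{1/2}$, and are H\"older of exponent $\frac12$. By Step 3, the
section
\[
C\mapsto\cO_C(kL)\otimes N_{|u|^{19/2}},
\]
defined for $u\neq0$, extends to a section of $M(A')$ over $U$ which is locally H\"older
of exponent $\frac12$. On the other hand, $C\mapsto\cO_C(kL)$ is a holomorphic section of
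$M(A)$ over the whole of $|L|$, by \eqref{stability}.

Choose a smooth function $\rho$ on $B$ which equals 1 near $\delta$, vanishes near
$\{u=0\}\setminus\bar\delta$, and vanishes outside a smaller ball in $U$. This is
possible because $\partial\delta$ has been removed. The formula
\[
C\mapsto\cO_C(kL)\otimes N_{|u|^{19\rho/2}}
\]
interpolates between the two sections. It defines a section of $M'_B\to B$ which is
locally H\"older of exponent $\frac12$. By Step 2, no degenerate twistor deformation of
$M'_B$ has a holomorphic section. This completes the proof of Theorem \ref{holder}. \epf

\end{document}
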